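\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sa}{\mathsf a}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\textbf{Sharp planar Helmholtz estimates below $L^2$ with vanishing trace}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be supported in a planar disc of radius $R$, with $\widehat f=0$ on the unit circle, and let $u$ be the compactly supported solution of $(\Delta+1)u=f$. For $1\le p\le q\le2$ we determine exactly when the growth in $R$ of the best constant in $\|u\|_q\le C\|f\|_p$ is the one predicted by the Knapp example. The boundary of this region consists of line segments and an arc of a conic. For $p\ge6/5$ we find the growth exponent for every $q$. The main tool is a refinement of the planar Stein--Tomas inequality: up to $R^\varepsilon$, the sixth moment of a wave is at most its total mass times the largest value of $(\text{mass})^2/\text{area}$ over rectangles in phase space.
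\end{abstract}

\section{Introduction and the main statements}

Let $B_R\subset\R^2$ be a disc of radius $R\ge2$. We ask how the best constant $N_{p,q}(R)$ in
\begin{equation}\label{eq:problem}
 \|u\|_{L^q(\R^2)}\le N_{p,q}(R)\,\|(\Delta+1)u\|_{L^p(\R^2)},\qquad u\in C_c^\infty(B_R),
\end{equation}
depends on $R$. By Rellich's lemma, the data $f=(\Delta+1)u$ occurring here are exactly the $f\in C_c^\infty(B_R)$ with
\begin{equation}\label{eq:trace}
 \widehat f\big|_{\mathbb S^1}=0 .
\end{equation}
Without \eqref{eq:trace}, a point source already produces a solution with $L^q(B_R)$ norm of order $R^{2/q-1/2}$ when $q\le2$. The question is how much the cancellation saves.

One reason to ask is the solvability theory of the Helmholtz equation, in which \eqref{eq:trace} is the Fredholm condition. Agmon \cite{Agmon} used it in weighted $L^2$ spaces. Goldberg \cite{Goldberg} used it for $L^p$ data, and Stolyarov \cite{Stolyarov} studied the corresponding subspaces of $L^p$.

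Another reason is the theory of Bochner--Riesz operators of negative order on the kernel of the restriction operator. Goldberg proved $L^p$--$L^q$ bounds with $q\ge2$ for these operators, which are sharp by the Knapp example. Li, Song, Wang and Wang \cite{LSWW} recently obtained the missing $L^2$ endpoint, at the Stein--Tomas exponent $p_c$, which is $6/5$ in the plane. These arguments rest on kernel estimates for a quadratic form. At the end of \cite{Goldberg}, it is observed that interpolation suggests some planar bounds with $q<2$, and their sharpness is left open. We treat the range $q<2$ for the problem \eqref{eq:problem}, and find that new extremal examples appear there.

Throughout, $r=p'$ is the conjugate exponent. Set
\[
 \vartheta(r)=\begin{cases}0,&2\le r\le4,\\[2pt] \dfrac{r-4}{3},&4\le r\le6,\\[8pt] \dfrac{(r-4)(r-5)}{2r-9},&r\ge6,\end{cases}
 \qquad\qquad \frac1{q_*(p)}=1-\frac{1+\vartheta(r)}r,
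\]
with $\vartheta(r)/r=1/2$ when $r=\infty$. Thus $q_*=p$ for $p\ge4/3$, $q_*'=3p$ for $6/5\le p\le4/3$, and $q_*(1)=2$. Define
\[
 \beta_0=1-\frac32\Big(\frac1p-\frac1q\Big),\qquad
 \beta=\beta_0+\frac12\Big(\frac1q-\frac1{q_*(p)}\Big)_+ .
\]
The number $\beta_0$ is the Knapp exponent.

\begin{theorem}\label{thm:main}
Let $1\le p\le q\le2$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] $N_{p,q}(R)\lesssim_\varepsilon R^{\beta+\varepsilon}$.
\item[(ii)] If $p\ge6/5$ or $q\ge q_*(p)$, then $N_{p,q}(R)\gtrsim_\varepsilon R^{\beta-\varepsilon}$.
\item[(iii)] If $p<6/5$ and $q<q_*(p)$, then $N_{p,q}(R)\gtrsim R^{(\beta_0+\beta)/2}$.
\end{enumerate}
In particular, $N_{p,q}(R)=R^{\beta_0+o(1)}$ if and only if $q\ge q_*(p)$.
\end{theorem}

For example, at $p=p_c$ the Knapp exponent is correct precisely for $q\ge18/13$, and $N_{6/5,6/5}(R)=R^{19/18+o(1)}$. A point source gives $R^{7/6}$.

\begin{remark}
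The upper bound comes from Proposition~\ref{prop:model}, which holds for every smooth curve with nonzero curvature. For the parabola that proposition is sharp for \emph{all} $1\le p\le q\le2$; see Section~\ref{sec:examples}. So the gap left for the circle in case (iii) cannot be closed from above using curvature alone. We do not close it. Nor do we treat $\varepsilon=0$, data of unbounded support, or higher dimensions.
\end{remark}

The proof rests on a new form of the Stein--Tomas inequality. Let $\phi$ be smooth and real on $\R$, with $|\phi''|\approx1$ and bounded derivatives of every order at least two. For $g\in L^2(\R)$ put $u(x,z)=e^{iz\phi(D_x)}g(x)$; we call $z$ the time. Write $u_\omega$ for the part of $u$ with $x$-frequencies in an interval $\omega$, and set
\[
 \mathfrak c_R(g)=\sup\frac1{|\omega||Y|}\Big(\int_Y|u_\omega(x,z)|^2\,dx\Big)^2 .
\]
The supremum is over $0\le z\le R$ and intervals $\omega,Y$ with $|\omega|^{-1}\le|Y|\le R|\omega|$.

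\begin{theorem}\label{thm:six}
If $\operatorname{supp}\widehat g\subset[-1,1]$, then for every $\varepsilon>0$,
\[
 \|u\|_{L^6([0,R]^2)}^6\lesssim_\varepsilon R^\varepsilon\,\mathfrak c_R(g)\,\|g\|_2^2 .
\]
\end{theorem}

The trivial bound $\mathfrak c_R(g)\le\|g\|_2^4$ gives back Stein--Tomas, up to $R^\varepsilon$. As another illustration, let $0\le s\le1$, and suppose that $|\widehat g|\le R^{1-s}$ and $\int_\omega|\widehat g|\le|\omega|^s$ for all intervals $\omega$. Orthogonality of frequency intervals of length $|Y|^{-1}$ gives $\int_Y|u_\omega|^2\lesssim|Y|^{1-s}|\omega|^s$ for $|Y|\ge1$. Hence $\mathfrak c_R(g)\lesssim1+R^{1-2s}$, while $\|g\|_2^2\lesssim R^{1-s}$. The resulting exponent $\max(2-3s,1-s)$ is that of the sharp sixth moment bound for Frostman measures, recently proved by Zhao and Zhao \cite{ZZ}.

Refinements of Stein--Tomas by rectangles of area one go back to Bourgain and to Moyua, Vargas and Vega \cite{MVV}. Rectangles of larger area correspond to the wave envelopes of Guth, Wang and Zhang \cite{GWZ}. The work closest to Theorem~\ref{thm:six} is \cite{ZZ} and the paper of Altaf and Maldague \cite{AM}. These reach $L^6$ under a Frostman or Assouad hypothesis on the frequencies, whereas Theorem~\ref{thm:six} has no such hypothesis. The comparison of complementary scales and the stopping time in Lemmas~\ref{lem:transfer} and~\ref{lem:sparse} have close counterparts in \cite{AM}. Products of wave packet matrices with diagonal factors are used in \cite{ZZ}, and a capacity is propagated in three dimensions in \cite{OAI}. Our only deep input is the two-ends Furstenberg theorem of Wang and Wu \cite{WW1,WW2}, which builds on \cite{OS,RW}. The condition \eqref{eq:trace} enters as a two-ends condition in the spirit of \cite{Bourgain,Wolff}: a wave packet created by the source must later be absorbed by it.

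\subsection{Organization of the paper}
Section~2 fixes notation and states the known results we need. Section~3 proves auxiliary facts about concentration of packets. Section~4 combines them in an induction on scales and proves Theorem~\ref{thm:six}. Section~5 passes to zero-trace data and proves the upper bound in Theorem~\ref{thm:main}. Section~6 gives the lower bounds.

\subsection{AI usage}
This paper, including its proofs, was produced by an AI system. It has not been refereed.

\section{Preliminaries}

Let $\eta>0$ be small. We write $A\la B$ if $A\le CR^{C'\eta}B$ with $C'$ independent of $\eta$. Both constants may depend on $\phi$, on fixed exponents, and on the number $n$ of levels introduced below. All dyadic parameters will lie between fixed powers of $R$, so pigeonholing in them costs a factor $\la1$.

\subsection{Wave packets and boxes}
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_k\chi(\xi-k)^2=1$. Let $J$ be a time interval with left endpoint $z_J$ and length $t\in[1,R]$. For $P=(k,l)\in\Z^2$ put
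\[
 \xi_P=kt^{-1/2},\quad x_P=\pi lt^{1/2},\quad v_P=-\phi'(\xi_P),\quad \ell_P(z)=x_P+(z-z_J)v_P,
\]
\[
 \psi_P(x,z)=c\,t^{1/4}\int e^{i(x-x_P)\xi+i(z-z_J)\phi(\xi)}\chi(t^{1/2}\xi-k)\,d\xi .
\]
For a suitable $c$, the $\psi_P(\cdot,z)$ form a Parseval frame of $L^2(\R)$ for each $z$. For $z\in J$,
\begin{equation}\label{eq:decay}
 |\psi_P(x,z)|\lesssim_N t^{-1/4}\big(1+t^{-1/2}|x-\ell_P(z)|\big)^{-N}.
\end{equation}
We let $\cP(J)$ denote a set of packets with $|\xi_P|\lesssim1$ and $|x_P|\lesssim R$.

Put $X_P(z)=t^{-1/2}\ell_P(z)$ and $V_P=t^{1/2}v_P$. For $1\le\rho\le\sigma$, a \emph{$(\rho,\sigma)$-box at time $z\in J$} is the set of $P\in\cP(J)$ with $X_P(z)$ in a given interval of length $\rho$ and $V_P$ in a given interval of length $\sigma$. It is a \emph{grid box} if both intervals are dyadic, a \emph{segment} if $\rho=1$, and a \emph{square} if $\rho=\sigma$. A box has $O(\rho\sigma)$ elements. It is covered by $O(1)$ boxes of the same shape at any time within $t\rho/\sigma$ of $z$. In particular, the time of a square is immaterial; dyadic squares are taken at time $z_J$. A set $\T\subset\cP(J)$ has \emph{density $O(\mu)$} if every square of side $\sigma$ contains $O(\mu\sigma)$ of its elements.

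For $b\in\ell^2(\cP(J))$ and an interval $I\subset J$, define
\[
 \sC(b;I)=\sup_{\text{boxes }B}\frac{\|b\|_{\ell^2(B)}^4}{\rho\sigma},\qquad
 \sa(b;I)=\sup_{\text{segments }B}\frac{\|b\|_{\ell^1(B)}^2}{\sigma},\qquad
 \Ca(b;I)=\sC(b;I)+\sa(b;I)^2,
\]
using boxes at times in $I$. We omit $I$ when $I=J$, and we identify a set with its indicator function. Since $\sC(b;I)\gtrsim R^{-2}\|b\|_2^4$, coefficients smaller than $R^{-100}\|b\|_2$ are harmless in Sections~3 and~4, and we discard them without comment.

\subsection{Known estimates}
\begin{lemma}[C\'ordoba--Fefferman \cite{Cordoba,Fefferman}]\label{lem:four}
If $\T\subset\cP(J)$ has density $O(\mu)$ and $|b_T|\le1$, then $\|\sum_{T\in\T}b_T\psi_T\|_{L^4(\R\times J)}^4\la t^{1/2}\mu\,\#\T$.
\end{lemma}

This is the $L^4$ square function inequality followed by the usual count of pairs. Two tubes with $1+|V_T-V_{T'}|\approx\sigma$ overlap in area $\la t^{3/2}/\sigma$, and do so only if they lie in a common square of side $\la\sigma$.

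\begin{lemma}[Wang--Wu {\cite[Theorem 2.1]{WW1}, \cite[Theorem 1.5]{WW2}}]\label{lem:WW}
Let $\mathcal L$ be a $\delta$-separated set of lines in the plane, with $O(\delta'/\delta)$ lines in each parameter ball of radius $\delta'\ge\delta$. On each line choose between $k$ and $2k$ squares of side $\delta$ in a fixed bounded region. Suppose that each piece of length $\delta^\eta$ of each line carries $O(\delta^{\eta^2}k)$ of its squares. Then the number of distinct chosen squares is
$\gtrsim_\eta\delta^{2\eta}(k\delta)^{1/2}\,k\,\#\mathcal L$.
\end{lemma}

\subsection{Systems of packets}
Let $D$ be a power of $4$. Start from a time interval of length at most $R$, the \emph{root}, at level $0$. Divide each interval into $D$ equal children, down to level $n$, where the lengths are still at least $1$. A \emph{system} consists of sets $\cP(J)$ and, for each child $J'$ of $J$, a matrix $U_{J',J}:\ell^2(\cP(J))\to\ell^2(\cP(J'))$. With $t=|J|$ and $t'=|J'|$, we require:
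\begin{enumerate}
\item[(S1)] $\|U_{J',J}\|\la1$;
\item[(S2)] $|U_{J',J}(P',P)|\la(t'/t)^{1/4}$, and the entry vanishes unless $|v_P-v_{P'}|\la t'^{-1/2}$ and $|\ell_P(z)-\ell_{P'}(z)|\la t^{1/2}$ for $z\in J'$.
\end{enumerate}
For any descendant $J'$ of $J$, define $U_{J',J}$ as the product along the chain. It again satisfies (S1) and (S2). Indeed, given $P$ and $P'$, the velocity of an intermediate packet is determined by $P$ and its position by $P'$, up to $\la1$ choices. Multiplying the matrices by diagonal $0$--$1$ matrices, which we call \emph{masks}, gives another system. So does passing to the descendants of one interval.

Given $b$ at the root, let $b_J$ be its image at $J$. Define
\[
 E_j(\sigma)=\sigma^{-2}\sum_{J\text{ at level }j}\ \sum_Q\|b_J\|_{\ell^2(Q)}^6,\qquad E_j=\max_{\sigma\text{ dyadic}}E_j(\sigma),
\]
where $Q$ runs over dyadic squares of side $\sigma$. Note that $E_j(\sigma)^{1/6}$ satisfies the triangle inequality. We write $A\preceq B$ if $A\la D^CB$ with $C$ \emph{independent of $n$} and $\eta$.

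The \emph{standard system} has root $[0,R]$ and the largest $D$ with $D^n\le R$. Its entries are $\ip{\psi_P}{\psi_{P'}}$, with those outside the set in (S2) deleted; by \eqref{eq:decay} these are rapidly decreasing. At level $j$ we keep the packets with $|x_P|\le C(n+1-j)R$, so all packets related to a retained one at the next level are retained. If $b$ gives the expansion of a solution $u$ at the root, then $b_J(P)=\ip{u}{\psi_P}$ at all later levels, up to errors $O(R^{-100})$ times the largest coefficient. We omit such errors. The last intervals have bounded length, so \eqref{eq:decay} bounds the sixth moment of $u$ over these intervals, for $|x|\lesssim R$, by $O(E_n)$.

\section{Deductions used in the sixth-power argument}

\subsection{The incidence bound}
\begin{lemma}\label{lem:incidence}
Let $\rho\le\sigma\le R^3$ be dyadic and $I\subset J$. Let $B$ run over the grid $(\rho,\sigma)$-boxes at the times in $I\cap(z_J+(t\rho/\sigma)\Z)$. Then
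\[
 \sum_B\frac{\|b\|_{\ell^2(B)}^6}{\rho\sigma}\la\|b\|_2^2\,\sC(b;I).
\]
\end{lemma}
\begin{proof}
After a dyadic decomposition of $|b|$, assume $b=\mathbf 1_\T$, and put $\Lambda=\sC(\T;I)\ge1$. We may assume that all $V_T$ lie in one interval of the grid, and we rescale time so that $|J|=1$. Fix a dyadic $M$, and let $\mathcal X$ be the set of boxes containing between $M$ and $2M$ elements of $\T$. It suffices to show $M^3\#\mathcal X\la\Lambda\rho\sigma\,\#\T$.

For $T\in\T$ and a dyadic time interval $J'$ of length at least $\rho/\sigma$, let $k(T,J')$ count the boxes of $\mathcal X$ that contain $T$ and have their time in $J'$. Choose $J_T$ to maximize $|J'|^{-\eta}k(T,J')$. Then $k(T,J_T)\ga k(T,J)$. By pigeonholing there is $\T'\subset\T$ on which $|J_T|=\tau$ and $k\le k(T,J_T)<2k$, with
\[
 k\,\#\T'\ga M\#\mathcal X .
\]

Group the elements of $\T'$ by $J_T$ and by the interval of length $\sigma\tau$ containing $X_T$ at the start of $J_T$. For each group, an affine map sends the lines into a bounded region and the boxes to squares of side $\delta=\rho/(\sigma\tau)$. The maximality of $J_T$ gives the non-concentration hypothesis of Lemma~\ref{lem:WW}. A parameter ball of radius $\delta'\ge\delta$ is covered by $O(1)$ boxes of shape $(\delta'\sigma\tau,\delta'\sigma)$ at a time in $I$. It therefore contains $O(\kappa\delta'/\delta)$ lines, where $\kappa=\rho(\Lambda/\tau)^{1/2}\ge1$.

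Choose a maximal subfamily with at most $\delta'/\delta$ lines in every dyadic parameter square of side $\delta'\ge\delta$. Every line of the group lies in a square where this quota is filled, and the maximal such squares are disjoint. So the subfamily contains a proportion $\gtrsim1/\kappa$ of the group. Apply Lemma~\ref{lem:WW} to a separated part of it. Each box is used by $O(1)$ groups, whence
\[
 \#\mathcal X\ga\frac{(k\delta)^{1/2}}\kappa\,k\,\#\T'\ga\Big(\frac k{\Lambda\rho\sigma}\Big)^{1/2}M\#\mathcal X .
\]
Thus $kM^2\la\Lambda\rho\sigma$, and $M^3\#\mathcal X\la kM^2\#\T\la\Lambda\rho\sigma\,\#\T$.
\end{proof}

\subsection{Passing to shorter time intervals}
\begin{lemma}\label{lem:transfer}
Let $J$ be the root of a system and let $b\in\ell^2(\cP(J))$.

\emph{(a)} If $\sigma^2\ge D^k$, then $E_k(\sigma)\la\|b\|_2^2\,\sC(b)$.

\emph{(b)} Let $J'$ be at level $k$, and consider only boxes in $\cP(J)$ at times in $J'$. Let $\sa_\sigma$ be the supremum of $\|b\|_{\ell^1(B)}^2/\sigma$ over $(1,\sigma)$-boxes. Then
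\[
 \Ca(b_{J'})\preceq\sup_{\sigma/\rho\ge D^k}\frac{\|b\|_{\ell^2(B)}^4}{\rho\sigma}+\sup_{\sigma_1\sigma_2\ge D^k}\sa_{\sigma_1}\sa_{\sigma_2}.
\]
In particular, $\Ca(b_{J'})\preceq\Ca(b;J')$.
\end{lemma}
\begin{proof}
Put $t=|J|$ and $t'=|J'|=tD^{-k}$. Consider a box $B'\subset\cP(J')$ at time $z$. Let $w$ be its width in $\ell_P(z)$ and $y$ its width in $v_P$, so that $t'^{1/2}\le w\le yt'$ and its area is $wy$.

Suppose $w\ge t^{1/2}$. By (S2), the values of $b_{J'}$ on $B'$ depend only on $b$ in $\la1$ neighboring boxes with the same widths at time $z$. These have area $wy$ and $\sigma/\rho=yt/w\ge D^k$. By (S1), $\|b_{J'}\|_{\ell^2(B')}$ is controlled by the $\ell^2$ norm of $b$ on them. This gives the first term in (b). For the squares in (a) we have $w=\sigma t'^{1/2}\ge t^{1/2}$, and the neighboring boxes are grid boxes with $\sigma/\rho=D^k$ at time $z_{J'}$. So (a) follows from Lemma~\ref{lem:incidence}.

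Suppose $w<t^{1/2}$. Let $J''\supset J'$ be the interval of the system whose length satisfies $t''\le w^2<Dt''$. By the first case, it is enough to bound the mass of $b_{J''}$ on a box of widths $w,y$. Such a box is covered by $O(D^{1/2})$ segments $S\subset\cP(J'')$ of velocity width $y$. Put $\sigma_1=yt^{1/2}$ and $\sigma_2=(t/t'')^{1/2}$. One packet of $S$ is related by (S2) to packets in $\la1$ boxes of shape $(1,\sigma_2)$. All of $S$ is related to $\la1$ boxes of shape $(1,\sigma_1)$, and each packet of $\cP(J)$ is related to $\la1$ elements of $S$. The entries are $\la\sigma_2^{-1/2}$, so
\begin{equation}\label{eq:segment}
 \|b_{J''}\|_{\ell^\infty(S)}\la\sa_{\sigma_2}^{1/2},\qquad
 \|b_{J''}\|_{\ell^1(S)}\la(\sigma_1/\sigma_2)^{1/2}\sa_{\sigma_1}^{1/2}.
\end{equation}
Hence $\|b_{J''}\|_{\ell^2(S)}^4\la(\sigma_1/\sigma_2)\sa_{\sigma_1}\sa_{\sigma_2}$. Since $\sigma_1/\sigma_2\le wy$ and $\sigma_1\sigma_2\ge yt/w\ge D^k$, this is the required bound for $\sC(b_{J'})$.

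Finally, the second inequality in \eqref{eq:segment}, with $J''=J'$, gives $\sa(b_{J'})\la\sup\{\sa_{\sigma_1}:\sigma_1\ge D^{k/2}\}$. Its square is bounded by the second term in (b).
\end{proof}

\subsection{Heavy and light packets}
\begin{lemma}\label{lem:classes}
Any subset of $\cP(J)$ can be partitioned into $\la1$ classes $\T$, indexed by dyadic numbers $1\le\mu\lesssim\sigma$, as follows. Each class has density $O(\mu)$, and is a disjoint union of sets of at least $\mu\sigma$ elements, lying in distinct dyadic squares of side $\sigma$.
\end{lemma}
\begin{proof}
Repeatedly remove all remaining elements from a dyadic square that maximizes the ratio of their number to its side. The ratios do not increase. Group the removed sets by the side and by the dyadic size of the ratio.
\end{proof}

Applying this to the dyadic level sets of $|b|$, we split the support of $b$ into $\la1$ classes with parameters $(\lambda,\mu,\sigma)$. On each class $|b|\approx\lambda$, and
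\begin{equation}\label{eq:class}
 \lambda^6\mu^2\,\#\T\lesssim\sigma^{-2}\sum_Q\|b\|_{\ell^2(Q)}^6 .
\end{equation}

The next lemma says that a packet can take part in an excessive concentration only at a few times.

\begin{lemma}\label{lem:heavy}
Let $\T\subset\cP(J)$ have density $O(\mu)$, with $\mu\ge1$. There are sets $H(J')\subset\T$, indexed by the children of $J$, such that each packet belongs to $\la1$ of them and
\[
 \sC(\T\setminus H(J');J')\la D^2\mu^2,\qquad \sa(\T\setminus H(J');J')\la D^2\mu .
\]
\end{lemma}
\begin{proof}
Fix a dyadic shape $(\rho,\sigma)$. Put $\kappa=1$ if $\rho=1$ and $\kappa=\mu\rho$ otherwise. Two boxes of this shape at times at least $t/D$ apart intersect within a box of shape $(\rho,O(D\rho))$. So they share $O(D\kappa)$ elements of $\T$. Let $m=\lceil C_0D(\mu\sigma\kappa)^{1/2}\rceil$, with $C_0$ large. For each child $J'$, choose a maximal family of disjoint $m$-element subsets of $\T$, each contained in a box of this shape at a time in $J'$. Call its union $H_0(J')$.

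Let $J',J''$ be distinct and not adjacent, and let $S$ be one of the sets chosen for $J''$. The sets chosen for $J'$ that meet $S$ lie in a square of side $O(\sigma)$, so there are $O(\mu\sigma/m)$ of them. Therefore
\[
 \#(S\cap H_0(J'))\le C\mu\sigma D\kappa/m\le m/D .
\]
Let $N(T)$ count the children with $T\in H_0(J')$. Summing over $S$, $J'$ and $J''$ gives $\sum N(T)^2\le4\sum N(T)$. By Cauchy--Schwarz, $\sum N(T)\le4\#\T$.

Now take the union of the sets $H_0(J')$ over all shapes. Its complement satisfies the two required bounds, by maximality. At least half of the packets lie in $O(\log^2R)$ of these unions. Fix the assignment for those packets and repeat the construction on the others. After $O(\log R)$ rounds every packet is assigned, and the bounds have lost only logarithmic factors.
\end{proof}

We call $H(J')$ the \emph{heavy} part and $\T\setminus H(J')$ the \emph{light} part. Let $\T$ be a class for $b$, and let $b'_{J'}$ be the image at $J'$ of the light part of $b\mathbf 1_\T$. Lemmas~\ref{lem:transfer}(b) and~\ref{lem:heavy} give
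\begin{equation}\label{eq:light}
 \sum_{J'}\|b'_{J'}\|_2^2\,\Ca(b'_{J'})\preceq\lambda^6\mu^2\,\#\T .
\end{equation}

\section{The local sixth-power estimate}

\begin{proposition}\label{prop:system}
For every $\gamma>0$ the following statement holds.
\begin{enumerate}
\item[$\mathrm H(\gamma)$:] There is $C_\gamma$ such that, for every $n$, every system with $n$ levels and every $b$,
\[
 E_n\la D^{\gamma n+C_\gamma}\|b\|_2^2\,\Ca(b).
\]
\end{enumerate}
\end{proposition}

We shall improve the exponent step by step. Lemma~\ref{lem:transfer}(a) provides a gain when the relevant squares are large. The next lemma provides one when they are small.

\begin{lemma}\label{lem:sparse}
Assume $\mathrm H(\gamma)$ with $\gamma\le1$, and put $c=\frac\gamma2e^{-4/\gamma}$. Let $I$ be a child of the root, let $\sC(\T;I)\le\Lambda$, and let $|b|\le\mathbf 1_\T$. Then the contribution to $E_n$ of the intervals contained in $I$ is
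\[
 \preceq\Lambda^2D^{(\gamma-c)n}\,\#\T .
\]
\end{lemma}
\begin{proof}
We may assume $\Lambda\ge1$. Let $T\in\T$ and let $J_i\subset I$ be at level $i\ge1$. Let $A(T,J_i)$ be the larger of $D^{-i}$ and
\[
 \sup\frac{\#(\T\cap B)^2}{\Lambda\rho\sigma},
\]
the supremum being over boxes $B\ni T$ at times in $J_i$ with $\sigma/\rho\ge D^i$. Then $D^{-i}\le A\le1$. Each such box is covered by $O(1)$ adjacent grid boxes at a time of Lemma~\ref{lem:incidence} lying in $J_i$. Shapes with $\sigma>R^3$ contribute $O(D^{-i})$ to $A$. Summing that lemma over the other dyadic shapes, we get
\begin{equation}\label{eq:sumA}
 \sum_{J_i\subset I}\sum_{T\in\T}A(T,J_i)\la\#\T .
\end{equation}

Fix $T$ and a chain $I=J_1\supset\dots\supset J_n$. Define integers $e(i)\in[0,i]$ by $D^{-e(i)-1}<A(T,J_i)\le D^{-e(i)}$, and put $e(0)=0$. With $\epsilon=\gamma/4$, stop at the first $i\ge\exp(-1/\epsilon)\,n$ for which
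\begin{equation}\label{eq:stop}
 e(h)\ge\frac hi\,e(i)-\epsilon i\qquad(0\le h\le i).
\end{equation}
Such an index exists. To see this, let $i$ minimize $e(i)/i-\epsilon\log i$ on $[1,n]$. Comparison with $h$ gives \eqref{eq:stop}, because $h\log(i/h)\le i$. Comparison with $n$ gives $\epsilon\log(n/i)\le1$.

Whether we stop at $i$ depends only on $T$ and $J_i$. There are $O_n(1)$ possible lists $(i;e(1),\dots,e(i))$. By the triangle inequality it suffices to fix one list. Let $\T(J_i)$ be the set of packets that stop at $J_i$ with this list, and let $b'_{J_i}$ be the image at $J_i$ of $b\mathbf 1_{\T(J_i)}$. By (S1) and \eqref{eq:sumA},
\[
 \sum_{J_i}\|b'_{J_i}\|_2^2\la\sum_{J_i}\#\T(J_i)\preceq D^{e(i)}\,\#\T .
\]

Apply Lemma~\ref{lem:transfer}(b) to $b\mathbf 1_{\T(J_i)}$. Its first term is at most $\Lambda D^{-e(i)}$. Also $\sa_\sigma\le\Lambda D^{-e(h)}$ with $h=\min(i,\lfloor\log_D\sigma\rfloor)$. If $\sigma_1\sigma_2\ge D^i$, the corresponding indices satisfy $h_1+h_2\ge i-2$, and \eqref{eq:stop} yields $e(h_1)+e(h_2)\ge e(i)-2-2\epsilon i$. Consequently
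\[
 \Ca(b'_{J_i})\preceq\Lambda^2D^{-e(i)+2\epsilon i}.
\]
Now use $\mathrm H(\gamma)$ below each $J_i$. The total is $\preceq\Lambda^2D^{\gamma(n-i)+2\epsilon i}\#\T$, and $(\gamma-2\epsilon)i\ge cn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
The total mass at level $n$ is $\la D^n\|b\|_2^2$, and $E_n\le\sum_J\|b_J\|_2^2\,\sC(b_J)$. Hence Lemma~\ref{lem:transfer}(b) gives $\mathrm H(1)$. Assume $\mathrm H(\gamma)$ with $\gamma\le1$, and let $c$ be as in Lemma~\ref{lem:sparse}.

Split $b$ into classes, and each class into its heavy and light parts. Propagate each piece to level $1$, split the resulting coefficients in the same way, and continue downward, collecting pieces with the same parameters. This produces $\la1$ masked systems, and it suffices to treat one of them. In it, the masks at level $j<n$ select classes $\T_J$ with fixed parameters $(\lambda_j,\mu_j,\sigma_j)$, and they are either all heavy or all light. From now on $b_J$ and $E_j$ refer to this system. Put
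\[
 Z_j=\sum_{J\text{ at level }j}\|b_J\|_2^2\,\Ca(b_J).
\]
For $j\le k$ we have the following facts.
\begin{enumerate}
\item[(1)] $E_k\preceq D^{\gamma(k-j)}Z_j$, by $\mathrm H(\gamma)$.
\item[(2)] If levels $j,\dots,k-1$ are heavy, then $Z_k\preceq Z_j$. Indeed, each heavy level multiplies the total mass by $\la1$, and we apply Lemma~\ref{lem:transfer}(b) once, from level $j$ to level $k$.
\item[(3)] If level $k$ is light, then $Z_{k+1}\preceq E_k(\sigma_k)$, by \eqref{eq:light} and \eqref{eq:class}.
\item[(4)] $Z_k\preceq D^{\gamma(k-j)}Z_j$. If there is a light level in $[j,k)$, use (2), (3) and (1) at the last one. Otherwise use (2).
\end{enumerate}

Let $d=\lfloor cn/8\rfloor$. We claim that
\begin{equation}\label{eq:gain}
 E_n\preceq D^{\gamma(n-d)}Z_0 .
\end{equation}
If all levels in $[d,2d)$ are heavy, then (1), (2) and (4) give $E_n\preceq D^{\gamma(n-2d)}Z_d\preceq D^{\gamma(n-d)}Z_0$. Otherwise take a light level $k\in[d,2d)$.

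If $\sigma_k^2\ge D^d$, Lemma~\ref{lem:transfer}(a) gives $E_k(\sigma_k)\la Z_{k-d}$. By (1), (3) and (4),
\[
 E_n\preceq D^{\gamma(n-k)}E_k(\sigma_k)\preceq D^{\gamma(n-k)}D^{\gamma(k-d)}Z_0 .
\]
If $\sigma_k^2<D^d$, then $\mu_k^2\lesssim D^d$. Apply Lemma~\ref{lem:sparse} below each interval of level $k$, to each of its children, with $\Lambda\preceq\mu_k^2$. By \eqref{eq:class} and (1),
\[
 E_n\preceq\mu_k^4D^{(\gamma-c)(n-k)}\lambda_k^6\sum_J\#\T_J
 \preceq D^{d+(\gamma-c)(n-k)}E_k\preceq D^{\gamma n+d-c(n-2d)}Z_0 .
\]
Since $c(n-2d)\ge2d$, this proves \eqref{eq:gain} in all cases.

Thus $\mathrm H(\gamma)$ implies $\mathrm H(\gamma-\gamma c/8)$. The decrement is a positive continuous function of $\gamma\in(0,1]$, so finitely many steps take us below any given positive number.
\end{proof}

\begin{corollary}\label{cor:packets}
Let $\T\subset\cP([0,R])$ and $|b_T|\le1$. For any interval $I\subset[0,R]$ and any $\varepsilon>0$,
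\[
 \Big\|\sum_{T\in\T}b_T\psi_T\Big\|_{L^6(\R\times I)}^6\lesssim_\varepsilon R^\varepsilon\,\Ca(\T;I)\,\#\T .
\]
\end{corollary}
\begin{proof}
Use the standard system. Cover $I$ by $O(nD)$ of its intervals, each either contained in $I$ or of the last level and meeting $I$. Apply Proposition~\ref{prop:system} below each of them, and then Lemma~\ref{lem:transfer}(b). A bounded change of time affects $\Ca(\T;\cdot)$ only by a constant. The loss is $\la D^{\gamma n+C}\le R^{\gamma+C/n}$. Choose first $\gamma$, then $n$, then $\eta$.
\end{proof}

\subsection{Passing from packets to phase-space rectangles}
Masks can create concentration that the original wave does not have, so Theorem~\ref{thm:six} needs one more step.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Normalize $\mathfrak c_R(g)=1$, so that $\|g\|_2\ge1$. Use the standard system, with $b$ the coefficients of $u$. Let $Q\subset\cP(J)$ be a square of side $\sigma$, and let $t=|J|$. Its packets have frequencies in an interval $\omega$ of length $C\sigma t^{-1/2}$. Split $u_\omega(\cdot,z_J)$ over intervals $Y$ of length $t|\omega|$. Bessel's inequality and \eqref{eq:decay} then give
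\begin{equation}\label{eq:squares}
 \|b_J\|_{\ell^2(Q)}^4\lesssim\sigma^2 .
\end{equation}

Choose $k\in[0,n]$ maximizing $D^{\varepsilon(n-k)}E_k$, and choose $\sigma$ with $E_k=E_k(\sigma)$. Then
\[
 E_n\le R^\varepsilon E_k,\qquad E_j\le D^{-\varepsilon(k-j)}E_k\quad(j\le k).
\]
Let $d$ be a large integer depending only on $\varepsilon$. At each level $j\le k-d$, form the classes and heavy sets of the \emph{unmasked} coefficients $b_J$. Let $\widetilde U$ be the system masked at these levels by the union of the heavy sets over all classes. Let $\widetilde b$ be the image of $b$ at level $k$ under $\widetilde U$. Each packet is heavy for $\la1$ children, so
\begin{equation}\label{eq:mass}
 \sum_{J\text{ at level }k}\|\widetilde b_J\|_2^2\la D^d\|g\|_2^2 .
\end{equation}

By telescoping, the difference between the unmasked coefficients at level $k$ and $\widetilde b$ is a sum over $j\le k-d$. The $j$th term is the light part of the unmasked coefficients at level $j$, sent to level $j+1$ by $U$ and onward by $\widetilde U$. By $\mathrm H(\varepsilon/2)$, \eqref{eq:light} and \eqref{eq:class}, its value of $E_k(\sigma)$ is
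\[
 \la D^{C+\varepsilon(k-j)/2}E_j\le D^{C-\varepsilon d/2}E_k\le D^{-1}E_k ,
\]
provided $d$ is large. If $\eta$ is small in terms of $n$ and $R$ is large, the value of $E_k(\sigma)$ for the whole difference is therefore at most $2^{-6}E_k$.

It follows that the squares with $\|\widetilde b_J\|_{\ell^2(Q)}<\frac14\|b_J\|_{\ell^2(Q)}$ contribute at most $(2/3)^6E_k$ to $E_k(\sigma)$. On the other squares, use \eqref{eq:squares} and \eqref{eq:mass}. We obtain $E_k\la D^d\|g\|_2^2$, and hence $E_n\la R^{\varepsilon+d/n}\|g\|_2^2$. Take $n$ large and then $\eta$ small.
\end{proof}

\section{Two-ends estimates and zero-trace data}

In this section $J=[0,R]$, and we use Corollary~\ref{cor:packets} with $\varepsilon=\eta$.

\subsection{Concentration at two separated times}
\begin{lemma}\label{lem:twoends}
Let $\T\subset\cP(J)$ have density $O(\mu)$, with $W=\#\T\ge\mu\ge1$, and put $L=W/\mu$. Let $\mathcal I_1,\mathcal I_2$ be two families of disjoint subintervals of $J$, and let $0<\tau\le1$. Suppose $\T'\subset\T$ has $\#\T'\ga W$, and that each $T\in\T'$ is assigned intervals $I_i(T)\in\mathcal I_i$ at distance at least $\tau R/2$ from each other.

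For $2\le r\le\infty$ there are $\T''\subset\T'$ with $\#\T''\ga W$ and $i\in\{1,2\}$ with the following property. If $|c_T|\le1$ and $u_I$ is the sum of $c_T\psi_T$ over those $T\in\T''$ with $I_i(T)=I$, then
\[
 \Big(\sum_{I\in\mathcal I_i}\|u_I\|_{L^r(\R\times I)}^r\Big)^{1/r}\la R^{\frac3{2r}-\frac14}\,W^{\frac1r}\,(\mu/\tau)^{\frac12-\frac1r}\,L^{\vartheta(r)/r}.
\]
\end{lemma}
\begin{proof}
Put $\nu=\mu/\tau\ge1$. For each $i$ and $I\in\mathcal I_i$, decompose $\{T:I_i(T)=I\}$ twice, using only segments at times in $I$. First, repeatedly remove a largest subset lying in one segment, and group the removed sets by their dyadic size $M$. Each resulting class has $O(M)$ elements in every segment. Second, within each class, repeatedly remove the intersection with a $(1,\sigma)$-box, $\sigma$ dyadic, that maximizes $(\text{cardinality})^2/\sigma$. Group these sets by $\sigma$ and by their dyadic size $m$.

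On a final class we have $\sa\lesssim m^2/\sigma$ and $m\lesssim\min(\sigma,M)$. A $(\rho,\sigma')$-box contains $O(\min(\rho M,\mu\sigma'))$ of its elements, so also $\sC\lesssim\mu M$. Pigeonhole to find $\T''$, with $\#\T''\ga W$, on which the parameters $(M_i,m_i,\sigma_i)$ at both ends are constant. By symmetry assume $\sigma_1\le\sigma_2$.

If a set removed at the first end meets a set removed at the second end, the two lie in segments at times $\tau R/2$ apart. They then share $O(1/\tau)$ packets. The first decomposition thus gives $\#\T''\lesssim(W/M_1)(W/M_2)/\tau$. In the second decomposition, the sets of the first end that meet a given set of the second end lie in a square of side $O(\sigma_2)$. There are $O(\mu\sigma_2/m_1)$ of them, so $\#\T''\lesssim(W/m_2)(\mu\sigma_2/m_1)/\tau$. We conclude that
\begin{equation}\label{eq:products}
 M_1M_2\la\nu L,\qquad m_1m_2\la\nu\sigma_2 .
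\end{equation}

By \eqref{eq:decay}, $|u_I|\lesssim R^{-1/4}M_i$ on $\R\times I$. With \eqref{eq:products} this settles $r=\infty$. For finite $r$, let $\Phi_i(r)$ be the supremum over $(c_T)$ of $R^{r/4-3/2}W^{-1}\sum_I\|u_I\|_{L^r(\R\times I)}^r$. We must show
\begin{equation}\label{eq:goal}
 \min_i\Phi_i(r)\la\nu^{r/2-1}L^{\vartheta(r)} .
\end{equation}
Orthogonality gives $\Phi_i(2)\lesssim1$, and Lemma~\ref{lem:four} gives $\Phi_i(4)\la\nu$. By H\"older's inequality it remains to treat $r\ge6$. There Corollary~\ref{cor:packets} and the pointwise bound give
\[
 \Phi_i(r)\la M_i^{r-6}\max\big(\nu M_i,\ (m_i^2/\sigma_i)^2\big).
\]
In each of the following cases we bound the minimum by a weighted geometric mean and use \eqref{eq:products}.

If the first entry is the larger at both ends, equal weights give $\nu(\nu L)^{(r-5)/2}$.

If the first entry is the larger at just one end $i$, then $\Phi_i\la\nu M_i^{r-5}$, and $\Phi_j\la M_j^{r-4}$ at the other end $j$. The weights $\frac{r-4}{2r-9}$ and $\frac{r-5}{2r-9}$ give $\nu^{(r-4)/(2r-9)}(\nu L)^{\vartheta(r)}$.

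If the second entry is the larger at both ends, then $\Phi_1\la M_1^{r-6}m_1^2$ and $\Phi_2\la\nu^2M_2^{r-4}m_1^{-2}$. The weights $\frac{r-2}{2r-6}$ and $\frac{r-4}{2r-6}$, together with $m_1\lesssim M_1$, give $\nu^{(r-4)/(r-3)}(\nu L)^{(r-4)^2/(2r-6)}$.

For $r\ge6$, each of the three exponents of $L$ is at most $\vartheta(r)$. The total exponents of $\nu$ are $\frac{r-3}2$, $\frac{(r-4)^2}{2r-9}$ and $\frac{(r-2)(r-4)}{2r-6}$, each at most $\frac r2-1$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The estimate for a curved graph}
\begin{proposition}\label{prop:model}
Let $1\le p\le q\le2$ and $F\in L^p(\R\times J)$. Put $G_T(z)=\int_0^z\ip{F(\cdot,s)}{\psi_T(\cdot,s)}\,ds$, and suppose that $G_T(R)=0$ for every $T\in\cP(J)$. Then
\[
 \Big\|\sum_{T\in\cP(J)}G_T\psi_T\Big\|_{L^q(\R\times J)}\lesssim_\varepsilon R^{\beta+\varepsilon}\|F\|_p .
\]
\end{proposition}
\begin{proof}
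Normalize $\|F\|_p=1$, so that $|G_T|\lesssim R$. For dyadic $\lambda$, let $S_T$ be the set of times where $\lambda\le|G_T|<2\lambda$. Sort the packets by the dyadic size $\tau R$ of $|S_T|$, and then by Lemma~\ref{lem:classes}. Values of $\lambda$ or $\tau$ below $R^{-100}$ are negligible. It therefore suffices to bound
\[
 v=\sum_{T\in\T}G_T\mathbf 1_{S_T}\psi_T
\]
for one class $\T$, with parameters $(\mu,\sigma)$. Put $W=\#\T$ and $L=W/\mu$. All packets lie in $O(1)$ squares of side $R^{1/2}$, so $1\le L\lesssim R^{1/2}$.

By orthogonality, $\|v\|_2^2\lesssim\lambda^2\tau RW$. The class is covered by $L/\sigma$ squares of side $\sigma$. The packets of one square are negligible outside a region of area $\la\sigma R^{3/2}$. H\"older's inequality gives, up to a negligible error,
\begin{equation}\label{eq:output}
 \|v\|_q\la\lambda(\tau RW)^{1/2}(R^{3/2}L)^{1/q-1/2}.
\end{equation}

For each $T$, pick $z_1<z_2$ in $S_T$ with $z_2-z_1\ge\tau R/2$. Since $G_T(R)=0$, the integrals of $\ip F{\psi_T}$ over $[0,z_1]$ and over $[z_2,R]$ \emph{both} have modulus at least $\lambda$. This is the only use of the cancellation.

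As in \cite{CK}, bisect $J$ repeatedly with respect to the measure $(\|F(\cdot,z)\|_p^p+R^{-1})\,dz$. Each of our two intervals is a union of at most one interval from each generation. An interval of generation $j$ contributes $O(R2^{-j/p})$ to the integral, so only $O(\log R)$ generations matter. Hence there are $I_1(T)\subset[0,z_1]$ and $I_2(T)\subset[z_2,R]$ over which the integrals have modulus $\ga\lambda$. On a set $\T'$ with $\#\T'\ga W$, the generations of both intervals are fixed.

Apply Lemma~\ref{lem:twoends}, choosing unimodular $c_T$ that make the integrals over $I_i(T)$ positive. By H\"older's inequality,
\[
 \lambda W\la\sum_{I\in\mathcal I_i}\int_I\ip F{u_I}\,dz\la R^{\frac3{2r}-\frac14}W^{\frac1r}(\mu/\tau)^{\frac12-\frac1r}L^{\vartheta(r)/r}.
\]
Substitution in \eqref{eq:output} yields $\|v\|_q\la R^{\beta_0}\tau^{1/r}L^{1/q-1/q_*}\lesssim R^\beta$.
\end{proof}

\subsection{Passing from a graph to the circle}
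\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
After translating and doubling $R$, assume $u\in C_c^\infty((0,R)^2)$, and put $f=(\Delta+1)u$. Take $\chi_0\in C_c^\infty(-0.9,0.9)$ equal to $1$ on $[-3/4,3/4]$, and write
\[
 u=\chi_0(D_x)u+(1-\chi_0(D_x))\chi_0(D_z)u+(1-\chi_0(D_x))(1-\chi_0(D_z))u .
\]
The last term has frequencies in $\{|\cdot|^2\ge9/8\}$. It is the convolution of $f$ with a fixed kernel in $L^1\cap L^2$, so its $L^q$ norm is $O(\|f\|_p)$. By symmetry it remains to bound $\chi_0(D_x)u$.

Extend $\phi(\xi)=\sqrt{1-\xi^2}$ from $[-0.9,0.9]$ to a phase of the kind considered above. Put $F=\chi_0(D_x)f$ and $w_\pm=(\partial_z\pm i\phi(D_x))\chi_0(D_x)u$. Then
\[
 (\partial_z\mp i\phi(D_x))w_\pm=F,\qquad \chi_0(D_x)u=(2i\phi(D_x))^{-1}(w_+-w_-),
\]
and the last multiplier is bounded on $L^q$ for these frequencies. The function $w_+$ vanishes for $z\notin(0,R)$. Hence $\ip{w_+(\cdot,z)}{\psi_T(\cdot,z)}=G_T(z)$ and $G_T(R)=0$. The packets with $|x_T|\ge CR$ contribute $O(R^{-100}\|f\|_p)$, because $f$ is supported in $[0,R]^2$. Proposition~\ref{prop:model} now bounds $w_+$. The same argument with $-\phi$ bounds $w_-$.
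\end{proof}

\section{The lower bounds}\label{sec:examples}

The examples consist of beams that start at separate point-like sources and converge on a common window, where they are absorbed. For $r>6$ the absorption uses the Talbot effect, which has served in restriction counterexamples before; see \cite{BBCRV}.

Let $\phi$ be either $\sqrt{1-\xi^2}$ or $\xi^2/2$ near the origin. Let $A,B$ be large, with $\delta=AR^{-1/2}$ and $B\delta\le1/10$. Put $\xi_j=j\delta$. Fix nonzero $h\in C_c^\infty(-\frac12,\frac12)$ and $\varrho\in C_c^\infty(0,1)$, and define
\[
 w(x,z)=\sum_j\varrho(j/B)\,e^{iR\xi_j^2/2}\int e^{i(x-R\phi'(\xi_j))\xi+iz\phi(\xi)}h\Big(\frac{\xi-\xi_j}\delta\Big)\,d\xi .
\]
By stationary phase, for $0\le z\le R$ the $j$th integral is
\begin{equation}\label{eq:beam}
 \lesssim_N\frac{\delta}{(1+\delta^2z)^{1/2}}\Big(1+\frac{|x-(R-z)\phi'(\xi_j)|}{\delta^{-1}+\delta z}\Big)^{-N}.
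\end{equation}
Also $\|w(\cdot,z)\|_2^2\approx B\delta$.

Let $u=\zeta(z)w$. The smooth function $\zeta$ rises from $0$ to $1$ on $[0,\delta^{-2}]$. It then returns to $0$ in equal steps on a union $\Sigma\subset[R-R/B,R]$ of intervals of equal length $\gtrsim1$, and is otherwise locally constant. For the circle, $(\Delta+1)u=2\zeta'\partial_zw+\zeta''w$. A cutoff to $|x|\lesssim R$ makes $u$ compactly supported at negligible cost. For the parabola, the source in Proposition~\ref{prop:model} is $F=\zeta'w$. As $w$ has bounded frequencies, in both cases the $L^p$ norm of the source is $O(f_1+f_2)$, where
\[
 f_1=\delta^{2/r}\sup_{0\le z\le\delta^{-2}}\|w(\cdot,z)\|_p,\qquad f_2=|\Sigma|^{-1/r}\sup_{z\in\Sigma}\|w(\cdot,z)\|_p .
\]

For $z\le R/2$ the beams in \eqref{eq:beam} have bounded overlap. In particular $|w|\lesssim R^{-1/2}$ for $R/4\le z\le R/2$. Using $\|w\|_2^2\le\|w\|_q^q\|w\|_\infty^{2-q}$ on these slices, and \eqref{eq:beam} for $z\le\delta^{-2}$, we find
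\begin{equation}\label{eq:first}
 \|u\|_q\gtrsim R^{\frac3{2q}-\frac12}(AB)^{1/q},\qquad f_1\lesssim R^{-\frac3{2r}}(AB)^{1/p}A^{-(r-4)/r}.
\end{equation}

\subsection{Absorption on the whole window}
Take $\Sigma=[R-R/B,R]$. At these times every beam is concentrated in $|x|\lesssim\delta R$. By H\"older's inequality, $\|w(\cdot,z)\|_p\la(B\delta)^{1/2}(\delta R)^{1/p-1/2}$, so
\[
 f_2\la R^{-\frac3{2r}}(AB)^{1/p}B^{-(r-4)/(2r)} .
\]
With $A$ and $B$ constant, the ratio $\|u\|_q/(f_1+f_2)$ is $\ga R^{\beta_0}$. This is the Knapp example. For $4\le r\le6$, take $B=A^2$ and $AB\approx R^{1/2}$. Then $A^{r-4}=(AB)^{\vartheta(r)}$, and the ratio is $\ga R^{\beta_0}(AB)^{1/q-1/q_*}$. These two choices prove Theorem~\ref{thm:main}(ii).

\subsection{Absorption at the Talbot times}
Let $r>6$, $\phi(\xi)=\xi^2/2$ and $B\le A^2$. For $z\approx R$,
\[
 \int e^{iy\xi+iz\xi^2/2}h(\xi/\delta)\,d\xi=z^{-1/2}e^{-iy^2/(2z)}h_z\Big(\frac y{\delta z}\Big),
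\]
where $h_z$ is bounded in the Schwartz class because $\delta^2z\gtrsim1$. Writing $z=R+s$ and completing the square gives
\[
 |w(x,z)|=z^{-1/2}\Big|\sum_j\varrho(j/B)\,e^{i\frac Rz(x\delta j+s\delta^2j^2/2)}\,h_z\Big(\frac x{\delta z}+\frac{js}z\Big)\Big| .
\]
The times $z\in[R-R/B,R]$ for which $Rs\delta^2/(2z)$ is within $B^{-2}$ of $2\pi\Z$ contain $\approx A^2/B$ intervals of a common length $\approx(B\delta)^{-2}$. Let $\Sigma$ be their union, so that $|\Sigma|\approx R/B^3$. For $z\in\Sigma$ the quadratic factor agrees on the integers with a uniformly smooth function of $j/B$. Two summations by parts give
\[
 |w(x,z)|\lesssim R^{-1/2}B\,\big(1+B\operatorname{dist}(R\delta x/z,2\pi\Z)\big)^{-2}\big(1+|x|/(\delta R)\big)^{-2}.
\]
Hence $\|w(\cdot,z)\|_p\lesssim R^{-1/2}B(\delta R/B)^{1/p}$, and
\[
 f_2\lesssim R^{-\frac3{2r}}(AB)^{1/p}B^{-(r-5)/r}.
\]
Choose $B=A^{(r-4)/(r-5)}$, with $B=A$ if $r=\infty$. Then $A^{r-4}=B^{r-5}=(AB)^{\vartheta(r)}$, and \eqref{eq:first} yields
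\begin{equation}\label{eq:ratio}
 \frac{\|u\|_q}{f_1+f_2}\gtrsim R^{\beta_0}(AB)^{1/q-1/q_*}.
\end{equation}
Taking $AB\approx R^{1/2}$, and recalling the previous subsection, we see that Proposition~\ref{prop:model} is sharp for the parabola for all $p$ and $q$.

For the circle take $AB\approx R^{1/4}$, so that the frequencies are $O(R^{-1/4})$. Start from $\overline w$, which solves the equation with phase $-\xi^2/2$, and apply the multiplier $\exp\big(iz(\sqrt{1-\xi^2}+\xi^2/2)\big)$. The result solves the Helmholtz equation. Since $\sqrt{1-\xi^2}+\xi^2/2=1+O(\xi^4)$, this multiplier and its inverse, cut off to these frequencies, have kernels bounded in $L^1$ for $0\le z\le R$. All the slice norms above are therefore preserved up to constants. So \eqref{eq:ratio} holds for the circle with $AB\approx R^{1/4}$, which is Theorem~\ref{thm:main}(iii). \qed

\end{document}
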